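# A short proof of the compressible Euler limit of the Boltzmann equation with Maxwell reflection in a half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Jiang, Luo and Tang on the Hilbert expansion with accommodation coefficient $\sqrt{2\pi\varepsilon}$, including the construction of all profiles. The kernels, weights, remainder size and time interval are theirs. The only kinetic estimate we quote is Grad's coercivity inequality. One $L^2$–$L^\infty$ lemma serves for both the Knudsen layer and the remainder, and Lagrangian coordinates reduce the Prandtl layer to one-dimensional heat equations. We also show that the theorem requires the wall Maxwellian to be normalized so that mass is conserved.

## 1. The theorem

### 1.1. Setting

Write $x=(\bar x,x_3)\in\mathbb R^3_+$ and
$$\delta=\sqrt\varepsilon,\qquad \check v=(\bar v,-v_3),\qquad \mathcal T=\partial_t+v\cdot\nabla_x,\qquad D=\partial_t+\bar v\cdot\nabla_{\bar x}.$$
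A superscript $0$ denotes the value on the wall. We consider
$$\varepsilon\mathcal TF=Q(F,F)=\iint |v-v_*|^\gamma b(\theta)\,(F'F_*'-FF_*)\,d\omega\,dv_*, \tag{1}$$
where $0\le\gamma\le1$ and $0<b\le C|\cos\theta|$ a.e. Write $Q(F,F)=Q^+(F,F)-\nu_FF$, and extend $Q$ and $Q^+$ to symmetric bilinear maps.

Let $U=(\rho,u,T)$ solve the compressible Euler system on $[0,\tau]$ with $u_3^0=0$. Assume that $\rho,T$ have positive lower bounds and that $U-(\rho_\#,0,T_\#)\in C([0,\tau];H^{s_0})$, with $s_0$ large. Let $M$ be the Maxwellian with parameters $U$.

With $\alpha=\sqrt{2\pi}\,\delta$ and $\mathcal J(F)=\int_{v_3<0}|v_3|F\,dv$, the wall law is
$$F(v)=(1-\alpha)F(\check v)+\alpha\kappa\,\frac{\mathcal J(F)}{\mathcal J(M^0)}M^0(v),\qquad x_3=0,\ v_3>0. \tag{2}$$
Here $0\le\kappa(t,\bar x)\in C^1_b$. Maxwell's mass-conserving law is $\kappa\equiv1$. We also write (2) as $F(v)-F(\check v)=\delta\,\mathcal BF(v)$. The operator $\mathcal B$ is independent of $\varepsilon$ and involves only the values of $F$ on $\{v_3<0\}$.

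Fix $T_M$ such that
$$e^{-|v|^2/(2T_M)}\le CM,\qquad \sup T<2T_M. \tag{3}$$
This is Caflisch's comparison of Maxwellians [C], on which [JLT] also relies. It holds if $T_M<\inf T\le\sup T<2T_M$.

Let $w_\ell=\langle v\rangle^\ell e^{|v|^2/(4T_M)}$, and let $X_\ell$ have the norm $|F|_\ell=\operatorname{ess\,sup}_v w_\ell|F|$. Put
$$\langle F,G\rangle=\int\frac{FG}{M}\,dv,\qquad |F|_M^2=\langle F,F\rangle,\qquad |F|_\nu^2=\int\langle v\rangle^\gamma\frac{F^2}{M}\,dv,$$
$$\|F\|_2^2=\int|F|_M^2\,dx,\qquad \|F\|_\infty=\operatorname{ess\,sup}_x|F|_\ell .$$
A *solution* is a solution along characteristics with $\sup_t\|F\|_\infty<\infty$. Let $\mathcal L=-2Q(M,\cdot)=\nu-K$, where $\nu=\nu_M\asymp\langle v\rangle^\gamma$.

### 1.2. Profiles

With $\zeta=x_3/\delta$ and $\xi=x_3/\varepsilon$, the expansion is
$$F=M+\sum_{k=1}^5\delta^k\big[F_k(t,x,v)+V_k(t,\bar x,\zeta,v)+W_k(t,\bar x,\xi,v)\big]+\varepsilon^2F_R. \tag{4}$$
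In [JLT], $V_k$ and $W_k$ are called $F_k^b$ and $F_k^{bb}$. Set $F_0=M$, and let all other profiles of index $\le0$ vanish. Define $\Phi_k=(F_k+V_k+W_k)^0$ and
$$I_i=\sum_{j+n=i}\frac{\zeta^n}{n!}(\partial_3^nF_j)^0,\qquad \tilde I_i=\sum_{j+2n=i}\frac{\xi^n}{n!}(\partial_3^nF_j)^0+\sum_{j+n=i}\frac{\xi^n}{n!}(\partial_\zeta^nV_j)^0 .$$
Equating powers of $\delta$ gives the hierarchy of [JLT]. For $1\le k\le5$, with sums over $i+j=k$, $i,j\ge1$, it reads
$$\begin{aligned}
\mathcal LF_k&=r_k:=\sum Q(F_i,F_j)-\mathcal TF_{k-2},\\
\mathcal L^0V_k&=r_k^b:=\sum Q(2I_i+V_i,V_j)-v_3\partial_\zeta V_{k-1}-DV_{k-2},\\
(v_3\partial_\xi+\mathcal L^0)W_k&=\sum Q(2\tilde I_i+W_i,W_j)-DW_{k-2},\\
\Phi_k(v)-\Phi_k(\check v)&=\mathcal B\Phi_{k-1}(v)\qquad(v_3>0).
\end{aligned}\tag{5}$$

A map into a Banach space is *of class $m$* if its derivatives of order $\le m$ are continuous, bounded and square-integrable. A profile is of class $m$ if this holds, according to its type, for
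$$(t,x)\mapsto F\in X_m,\qquad (t,\bar x,\zeta)\mapsto(1+\zeta)^mV\in X_m,\qquad (t,\bar x)\mapsto(1+\xi)^mW\in L^\infty_\xi X_m .$$
Wall data, initial data and functions independent of $v$ are treated likewise. The equation for $W_k$ controls $v_3\partial_\xi W_k$, and hence the trace of $W_k$.

*Regular* means of sufficiently high class. "Regular data give a regular solution" means that for every $m$ there is $m'$ such that, if $s_0\ge m'$, data of class $m'$ give a solution of class $m$, bounded in terms of the data. Initial data are *compatible* if the time derivatives at $t=0$, computed from the equation, satisfy the time-differentiated boundary condition to sufficiently high order.

We use finitely many such statements, so finite Sobolev regularity suffices. As in [JLT], we do not count the derivatives.

**Theorem.** Let $\ell\ge9-2\gamma$.

**(a) Remainder.** Let $\kappa\le1$, and let regular profiles solve (5). For every $A$ there are $\varepsilon_0,C>0$ with the following property. Suppose $\varepsilon<\varepsilon_0$, and $F^{in}\ge0$ has the form (4) at $t=0$ with
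$$\|F_R^{in}\|_2+\varepsilon^{3/2}\|F_R^{in}\|_\infty\le A.$$
Then (1)–(2) has a unique solution on $[0,\tau]$ with this datum. It is nonnegative, and
$$\sup_{t\le\tau}\big(\|F_R\|_2+\varepsilon^{3/2}\|F_R\|_\infty\big)\le C.$$
In particular, $\|F-M\|_2+\|F-M\|_\infty\le C\sqrt\varepsilon$.

**(b) Profiles.** Let $\kappa\equiv1$. For $k=1,2,3$, prescribe regular compatible initial values for the density, velocity and temperature of $F_k$, and for the tangential velocity and temperature of $V_k$. Then (5) has a regular solution with these data, bounded in terms of $\tau$, $U$ and the data. The profiles of order $\le3$ are unique.

**(c) Normalization.** If solutions of (1)–(2) satisfy $\sup_{t\le\tau}\|F-M\|_\infty\le C\sqrt\varepsilon$ along a sequence $\varepsilon\to0$, then $\kappa\equiv1$.

Parts (a) and (b) together are Theorem 1.1 of [JLT], with one necessary correction. The wall law printed there has $\kappa=\rho^0\sqrt{T^0}$, which their assumption $\rho_\#\sqrt{T_\#}<1/(3\sqrt3)$ makes smaller than $1$. Part (a) allows this value, but (c) shows that for it neither the profiles nor the asserted solutions exist. The value $\kappa\equiv1$ is the one used in their proof of Lemma 3.2 and in their companion paper [JLT2]. We need no restriction on $\rho_\#\sqrt{T_\#}$.

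Replacing the profiles of orders 4 and 5 by any other regular functions changes $F_R$ by $O(1)$ in both norms. Deleting their fluid parts, as [JLT] does, therefore gives the same statement.

### 1.3. Previous work and what is new

Caflisch [C] justified the Hilbert expansion without boundary. Guo, Jang and Jiang [GJJ] reproved it by Guo's $L^2$–$L^\infty$ method [Gu]. Guo, Huang and Wang [GHW] treated hard spheres with specular reflection, with remainder $\varepsilon^{5/2}F_R$.

For the present problem, the only proof I know is that of [JLT]. It takes the derivation of the layer equations and the linear hyperbolic theory from [GHW]. It also imports the Knudsen layer theory, which goes back to [GPS] and is developed in [HJW] and, for all cutoff kernels, in [JLW]. Weighted bounds for $\mathcal L^{-1}$ are the subject of [JLT3]. We use none of these results. The simplifications are as follows.

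1. The $L^\infty$ estimate reduces to one inequality for $\int|F|\,dv$ (Lemma 2). The energy estimate needs no boundary dissipation.
2. The same lemma solves the Knudsen problem (Lemma 5). We add a finite-rank damping, following [UYY, Go, LLS], and remove it by reflecting an eight-dimensional ODE.
3. The Robin–Prandtl problem, which occupies all of Section 5 of [JLT], becomes a heat equation with a parameter (Lemma 6). No boundary value of a higher normal derivative occurs.
4. The layer equations follow from one flux computation. Their sources and Robin coefficients are never calculated.

We also close a gap. The quadratic term in the equation for $F_R$ has coefficient $\varepsilon$. Lemma 3.1 of [JLT] bounds it with a factor $\varepsilon^2\|F_R\|_\infty$, by reference to [GJJ]. In this scaling that argument gives only $\varepsilon\|F_R\|_\infty$, which can be of size $\varepsilon^{-1/2}$. Step 3 of Proposition 3 supplies the missing smallness. It adapts the dispersion argument of Golse and Saint-Raymond [GS]; see [JK] for another use of velocity averaging in remainder estimates.

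## 2. Two basic estimates

Let $P$ be the orthogonal projection onto $\mathcal N=M\operatorname{span}\{1,v,|v|^2\}$, and let $F^\perp=F-PF$. Conservation gives $PQ=0$. Grad's theorem [Gr] says that $\mathcal L$ is symmetric with kernel $\mathcal N$, and
$$\langle\mathcal LF,F\rangle\ge c|F^\perp|_\nu^2. \tag{6}$$
In this section $\ell\ge6$, and $M$ is the Euler Maxwellian or a constant one satisfying (3). By (3), $|F|_\nu\le C|F|_\ell$.

**Lemma 1.** For every $\eta>0$,
$$|Q^+(F,G)|_{\ell+1}+|Q(F,G)|_{\ell-\gamma}\le C|F|_\ell|G|_\ell, \tag{7}$$
$$|KF|_\ell\le\eta|F|_\ell+C_\eta|F|_M, \tag{8}$$
$$|\langle Q(F,G),H\rangle|\le C|F|_\nu|G|_\nu|H^\perp|_\nu. \tag{9}$$

*Proof.* Use Carleman's variables $y=v'-v$ and $z=v_*'-v$, so that $y\perp z$ and $v_*=v+y+z$. The measure $|(v-v_*)\cdot\omega|\,d\omega\,dv_*$ becomes $2|y|^{-1}dz\,dy$, with $z\in y^\perp$. It is symmetric in $y$ and $z$.

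We have $|v-v_*|^{\gamma-1}\le|z|^{\gamma-1}$. The integral over a plane of $|z|^{\gamma-1}$ times a Gaussian is bounded independently of the Gaussian's centre. Hence, for a Gaussian $g$ and $h\ge0$,
$$\iint|v-v_*|^\gamma b\;h(v')\,[g(v_*)+g(v_*')]\,d\omega\,dv_*\le C\int\frac{h(v')}{|v-v'|}\,dv'. \tag{10}$$
The same holds with $v'$ and $v_*'$ exchanged. Energy conservation gives
$$\frac{w_\ell(v)}{w_\ell(v')w_\ell(v_*')}\le Ce^{-|v_*|^2/(4T_M)}\big(\langle v'\rangle^{-\ell}+\langle v_*'\rangle^{-\ell}\big).$$
For $h=\langle\cdot\rangle^{-\ell}$, the right side of (10) is $O(\langle v\rangle^{-1})$. Together with $|\nu_F|\le C\langle v\rangle^\gamma|F|_\ell$, this proves (7).

Since $KF=2Q^+(M,F)-\nu_FM$, we get $w_\ell|KF|\le C\langle v\rangle^{-1}|F|_\ell$. By (10) and Cauchy–Schwarz, also $|KF(v)|\le C|F|_M$. Use the first bound for large $v$ and the second for bounded $v$ to obtain (8).

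For (9), let $(f,g,h)=(F,G,H^\perp)/\sqrt M$. The terms to be estimated are integrals of $f'g_*'\cdot\sqrt{M_*}\,h$ and $fg_*\cdot\sqrt{M_*}\,h$, and the same with $f,g$ exchanged. Apply Cauchy–Schwarz, the pre/post-collisional change of variables, and $|v-v_*|^\gamma\le C\langle v\rangle^\gamma\langle v_*\rangle^\gamma$. ∎

**Lemma 2.** Let $F$ be bounded in $X_\ell$ on $[0,t_1]\times\mathbb R^3_+$ and solve
$$\varepsilon\mathcal TF+\nu F=\tilde KF+S,$$
where $\tilde K$ satisfies (8). Suppose $|F(v)|\le|F(\check v)|+g/w_\ell(v)$ on the wall for $v_3>0$, with a constant $g\ge0$. Then
$$\sup|F|_\ell\le C\big(\sup|F(0)|_\ell+g+\sup|S|_{\ell-\gamma}+N\big),\qquad N^2=\sup_{t,y}\ \varepsilon^{-3}\!\int_{|x-y|<\varepsilon}|F|_M^2\,dx,$$
with $C$ independent of $\varepsilon$ and $t_1$.

*Proof.* Let $L=\sup|F|_\ell$, and let $B$ be the sum of the first three terms in the bracket. Put $n=\int|F|\,dv\le C|F|_M$, extended evenly in $x_3$. Splitting large and bounded velocities gives $|F|_M\le\eta|F|_\ell+C_\eta n$. Thus (8) holds with $n$ in place of $|F|_M$.

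A backward specular trajectory meets the wall at most once. With $\nu_0=\inf\nu$, Duhamel's formula therefore gives
$$w_\ell|F(t,x,v)|\le CB+\eta L+C_\eta\int_0^{t/\varepsilon}e^{-\nu_0s}\,n(t-\varepsilon s,x-\varepsilon sv)\,ds. \tag{11}$$
Taking $\eta=1/2$ yields $L\le C(B+\sup n)$.

Now divide (11) by $w_\ell$ and integrate in $v$. For $s\le\sigma$, use $n\le CL$. For $s>\sigma$, partition velocity space into cubes of side $1/s$. Each is mapped to a spatial cube of side $\varepsilon$, where the mean of $n$ is at most $CN$. Summing over the cubes,
$$\int n(t-\varepsilon s,x-\varepsilon sv)\,w_\ell^{-1}\,dv\le C(1+s^{-3})N.$$
Hence $\sup n\le CB+C(\eta+C_\eta\sigma)L+C_{\eta,\sigma}N$. Choose $\eta$ small, then $\sigma$ small. ∎

## 3. Stability

**Proposition 3.** Let $\kappa\le1$ and $\ell\ge9-2\gamma$. Let $F^a$ satisfy (2), put $E=\mathcal TF^a-\varepsilon^{-1}Q(F^a,F^a)$, and assume on $[0,\tau]$ that
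$$|F^a-M|_{\ell+1}\le A\delta,\qquad\|E\|_2+\|E\|_\infty\le A\varepsilon^2. \tag{12}$$
Let $F^{in}\ge0$ satisfy $\|F^{in}-F^a(0)\|_2\le A\varepsilon^2$ and $\|F^{in}-F^a(0)\|_\infty\le A\delta$. For small $\varepsilon$ there is a unique solution $F$ on $[0,\tau]$. It is nonnegative, and $R=F-F^a$ satisfies $\|R\|_2\le C\varepsilon^2$ and $\|R\|_\infty\le C\delta$.

*Proof.* The function $R$ satisfies (2) and
$$\varepsilon\mathcal TR+\mathcal LR=Q\big(2(F^a-M)+R,\,R\big)-\varepsilon E. \tag{13}$$
In Steps 1–3, suppose the solution exists on $[0,t_1]$ with $\|R\|_\infty\le\eta_0$, a small fixed constant. No constant will depend on $t_1$.

**Step 1: the sup norm.** Apply Lemma 2 with $g=C\delta\sup\|R\|_\infty$. By (7), the source obeys $|S|_{\ell-\gamma}\le C(\delta+\eta_0)\|R\|_\infty+C\varepsilon^3$. Absorbing the small terms gives
$$\sup_{[0,t]}\|R\|_\infty\le C\delta+C\varepsilon^{-3/2}\sup_{[0,t]}\|R\|_2. \tag{14}$$

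**Step 2: energy.** Multiply (13) by $2\varphi R/(\varepsilon M)$, where $\varphi=e^{-\sigma\langle x\rangle}$ and $0<\sigma\le1$. All integrals converge.

Convexity in (2) and the inequality $\mathcal J(R)^2\le\mathcal J(M^0)\mathcal J(R^2/M^0)$ give $\int v_3R^2/M^0\,dv\le0$ on the wall. So the boundary term can be dropped.

Next, $|\mathcal T(\varphi/M)|\le C\lambda\langle v\rangle^3\varphi/M$, where $\lambda=|\nabla_{t,x}U|+\sigma$. The contribution of $PR$ to this term is at most $C\int\varphi|R|_M^2$. For $R^\perp$, use
$$\lambda\langle v\rangle^3\le\frac\eta\varepsilon\langle v\rangle^\gamma+C_\eta\,\varepsilon^{7/2}\lambda^{9/2}\langle v\rangle^{3+7(3-\gamma)/2}.$$
The last exponent is at most $2\ell-4$, while $(R^\perp)^2/M\le C\langle v\rangle^{-2\ell}\|R\|_\infty^2$. Also $\int\varphi\lambda^{9/2}dx\le C$ uniformly in $\sigma$. With (6), (9) and $|R|_\nu\le C|R|_M+|R^\perp|_\nu$, we obtain
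$$\frac d{dt}\int\varphi|R|_M^2+\frac c\varepsilon\int\varphi|R^\perp|_\nu^2\le C\int\varphi|R|_M^2+\frac C\varepsilon\int\varphi|R|_\nu^4+C\varepsilon^4+C\varepsilon^{7/2}\|R\|_\infty^2. \tag{15}$$

Define
$$\mathcal E(t)=\sup_{[0,t]}\|R\|_2^2+\frac1\varepsilon\int_0^t\!\!\int|R^\perp|_\nu^2,\qquad q(t)=\varepsilon^{-5}\int_0^t\!\!\int|R|_\nu^4 .$$
Both are finite. Indeed, $|R|_\nu^4\le C\eta_0^2(|R|_M^2+|R^\perp|_\nu^2)$, so at fixed $\varepsilon$ Gronwall's lemma in (15) gives bounds independent of $\sigma$. In particular, $q$ is continuous and $q(0)=0$.

Apply Gronwall's lemma to (15) again, now keeping the quartic term as a source. Let $\sigma\to0$, and absorb the last term by (14). This gives
$$\mathcal E(t)\le C\varepsilon^4(1+q(t)). \tag{16}$$

**Step 3: the quartic term is small.** Work on an initial interval where $q\le1$. There $\mathcal E\le C\varepsilon^4$ and $\|R\|_\infty\le C\delta$.

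Let $\mathcal V=\{|v|<1,\ v_3<0\}$. Backward trajectories with these velocities never meet the wall. Since $\|\cdot\|_{L^2(\mathcal V)}$ is a norm on the finite-dimensional space $\mathcal N$,
$$|R|_\nu\le C\|R\|_{L^2(\mathcal V)}+C|R^\perp|_\nu .$$
Let $h=\varepsilon^{4/5}$. For $t\ge h$ and $v\in\mathcal V$,
$$R(t,x,v)=(PR)(t-h,x-hv,v)+R^\perp(t-h,x-hv,v)+\int_0^h(\mathcal TR)(t-s,x-sv,v)\,ds .$$
We have $|PR|\le C|R|_M$ pointwise. The substitution $y=x-hv$ therefore bounds the $L^2(\mathcal V)$ norm of the first term by $Ch^{-3/2}\varepsilon^2$, at every $(t,x)$.

By (13), (9) and $\mathcal LR=-2Q(M,R^\perp)$,
$$\varepsilon\|\mathcal TR\|_{L^2(\mathcal V)}\le C\big(|R^\perp|_\nu+\delta|R|_\nu+\varepsilon|E|_M\big).$$
The right side is $O(\varepsilon^{5/2})$ in $L^2_{t,x}$. So the other two terms have norm $O(\varepsilon^{5/2}+h\varepsilon^{3/2})$ in $L^2_{t,x}L^2(\mathcal V)$. Consequently
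$$|R|_\nu\le Ch^{-3/2}\varepsilon^2+e(t,x),\qquad\iint e^2\le C(\varepsilon^5+h^2\varepsilon^3+h\varepsilon^4),$$
where for $t<h$ we take $e=|R|_\nu$. Since $|R|_\nu^2\le C\varepsilon$,
$$\iint|R|_\nu^4\le Ch^{-3}\varepsilon^4\iint|R|_\nu^2+C\varepsilon\iint e^2\le C\varepsilon^{28/5}.$$
Thus $q\le C\varepsilon^{3/5}$, and by continuity $q$ never reaches $1$. By (14) and (16), $\|R\|_2\le C_1\varepsilon^2$ and $\|R\|_\infty\le C_1\delta$ on $[0,t_1]$.

**Step 4: existence.** For a damping $\lambda\ge0$, solve $\mathcal TG+\lambda G=S$ with (2) along characteristics, first for $v_3<0$ and then for $v_3>0$. This preserves positivity, and
$$\sup|G|_m\le C\big(\sup|G(0)|_m+t\sup|S|_m\big). \tag{17}$$
Starting from $F^{(0)}=0$, iterate
$$\varepsilon\mathcal TF^{(n+1)}+\nu_{F^{(n)}}F^{(n+1)}=Q^+(F^{(n)},F^{(n)}),\qquad F^{(n+1)}(0)=F^{in}.$$
By (7) and (17), the iterates are nonnegative, bounded in $L^\infty X_\ell$, and contract in $L^\infty X_{\ell-1}$ on an interval of length $c\varepsilon$. Here $c$ depends only on a bound for $\|F^{in}\|_\infty$. The same difference estimate gives uniqueness.

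Suppose $\|R\|_\infty\le C_1\delta$ on $[0,t_1]$. Then the solution extends by a time $c\varepsilon$, and
$$\varepsilon\mathcal TR+\nu_FR=Q^+(F+F^a,R)-\nu_RF^a-\varepsilon E.$$
After decreasing $c$, (7), (12) and (17) give $\|R\|_\infty\le C(C_1\delta+\varepsilon^3)\le\eta_0$ on the new interval. Steps 1–3 restore the bound $C_1\delta$. Finitely many repetitions reach $\tau$. ∎

### Proof of part (a)

Let $\mathbf F=\sum_{k=0}^5\delta^kF_k$, and define $\mathbf V,\mathbf W$ likewise. The residual of their sum in (1) is
$$[\varepsilon\mathcal T\mathbf F-Q(\mathbf F,\mathbf F)]+[\varepsilon\mathcal T\mathbf V-Q(2\mathbf F+\mathbf V,\mathbf V)]+[\varepsilon\mathcal T\mathbf W-Q(2\mathbf F+2\mathbf V+\mathbf W,\mathbf W)].$$
In the second and third brackets respectively, insert the Taylor formulas
$$\mathbf F=\sum_{i\le4}\delta^iI_i+O(\delta^5(1+\zeta)^5),\qquad\mathbf F+\mathbf V=\sum_{i\le4}\delta^i\tilde I_i+O(\delta^5(1+\xi)^5),$$
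which hold in $X_{\ell+1}$. The errors multiply $\mathbf V$ or $\mathbf W$, which are $O(\delta)$ and decay in $\zeta$ or $\xi$. The remaining terms are polynomials in $\delta$ whose coefficients up to $\delta^5$ vanish by (5). By (7), the residual is $O(\delta^6)$ in $\|\cdot\|_2$ and $\|\cdot\|_\infty$.

The defect in (2) is $-\delta^6\mathcal B\Phi_5$. Since $\mathcal B$ involves only $\{v_3<0\}$, the function
$$F^a=\mathbf F+\mathbf V+\mathbf W+\delta^6e^{-x_3}\mathbf 1_{v_3>0}\,\mathcal B\Phi_5$$
satisfies (2) exactly. Its residual is still $O(\delta^6)=O(\varepsilon^3)$, so (12) holds. Apply Proposition 3. ∎

## 4. The linear problems

For the construction of the profiles we decrease $T_M$ slightly, so that $T_M<\inf T\le\sup T<2T_M$. The resulting bounds imply those for the original weights, for every $\ell$. On this range of temperatures, $M\in X_m$ and the bilinear form $\langle\cdot,\cdot\rangle$ on $X_m$ depend smoothly on $U$.

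We use the method of continuity: along a norm-continuous path of operators with a uniform lower bound, if one operator is invertible then all are.

**Lemma 4.** For $\ell\ge6$, the map $\mathcal L+P:X_{\ell+\gamma}\to X_\ell$ is invertible. The pseudo-inverse $\mathcal L^{-1}:=(\mathcal L+P)^{-1}(1-P)$ depends smoothly on $U$.

*Proof.* Suppose $[(1-\vartheta)\nu+\vartheta(\mathcal L+P)]G=S$ with $0\le\vartheta\le1$. By (6), $|G|_M\le C|S|_M$. Since $\nu G=S+\vartheta(K-P)G$, (8) gives $|G|_{\ell+\gamma}\le C|S|_\ell$. The operator is invertible at $\vartheta=0$, hence at $\vartheta=1$. It is smooth in $U$ by (7), and so is its inverse. ∎

At the wall, put $\tilde v=v-u^0$ and
$$\phi_i=\frac{\tilde v_i}{\sqrt{\rho^0T^0}}\quad(i=1,2),\qquad\phi_3=\frac{|\tilde v|^2-5T^0}{T^0\sqrt{10\rho^0}} .$$
The functions $1,v_3,\phi_1,\phi_2,\phi_3$ form a basis of the collision invariants. All but $v_3$ are even in $v_3$. Gaussian integration gives
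$$\int\phi_i\phi_jM^0=\delta_{ij},\qquad\int v_3^2\phi_i\phi_jM^0=T^0\delta_{ij},\qquad\int\tilde v\,\phi_i\phi_jM^0=0,\qquad v_3\phi_iM^0\perp\mathcal N^0. \tag{18}$$
Let $\Theta_i=(\mathcal L^0)^{-1}(v_3\phi_iM^0)$. The operator $\mathcal L^0$ commutes with each reflection $\tilde v_j\mapsto-\tilde v_j$. Hence $\Theta_i$ is odd in $v_3$ and, by (6),
$$\int v_3\phi_i\Theta_j=\mu_i\delta_{ij},\qquad\mu_i\ge c>0. \tag{19}$$
Every element of $\mathcal N^0$ has the form $G=M^0(a\cdot\phi+d_1v_3+d_2|\tilde v|^2)$ with $a\in\mathbb R^3$, and then
$$\int v_3G=\rho^0T^0d_1,\qquad\int v_3^2G=5\rho^0(T^0)^2d_2. \tag{20}$$

**Lemma 5 (Knudsen layer).** For regular $S$ and $g$, the problem
$$(v_3\partial_\xi+\mathcal L^0)W=S,\qquad W(0,v)-W(0,\check v)=g(v)\quad(v_3>0)$$
has a regular solution if and only if
$$\int_{v_3>0}v_3\psi g\,dv+\iint\psi S\,dv\,d\xi=0\qquad\text{for }\psi=1,\phi_1,\phi_2,\phi_3. \tag{21}$$
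The solution is unique.

*Proof.* Integrating the equation shows that (21) is necessary. Subtracting $e^{-\xi}\mathbf 1_{v_3>0}\,g$ from $W$ reduces to $g=0$ and preserves (21). We drop the superscript $0$.

Let $Z=\mathcal N\oplus\operatorname{span}\{\Theta_1,\Theta_2,\Theta_3\}$, so that $\mathcal LZ\subset v_3Z$. Let $\Pi$ be the orthogonal projection onto $v_3Z$. By (19) and (20), $\Pi$ is injective on $\mathcal N$. Hence $\langle(\mathcal L+\Pi)G,G\rangle\ge c|G|_M^2$.

*The damped problem.* For $\ell\ge6$, consider
$$\mathcal A_\vartheta=v_3\partial_\xi+(1-\vartheta)\nu+\vartheta(\mathcal L+\Pi):\ \mathcal D_\ell\to L^\infty_\xi X_\ell,$$
$$\mathcal D_\ell=\{G\in L^\infty_\xi X_{\ell+\gamma}:\ v_3\partial_\xi G\in L^\infty_\xi X_\ell,\ G(0,v)=G(0,\check v)\}.$$
Integration along characteristics shows that $\mathcal A_0$ is invertible.

Let $\mathcal A_\vartheta G=S$. Apply Lemma 2, with $\varepsilon=1$ and $\tilde K=\vartheta(K-\Pi)$, to $(t/t_1)G(x_3,v)$. For large $t_1$ the extra source $G/t_1$ is absorbed, and
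$$\|G\|_\infty^2\le C\|S\|_\infty^2+C\sup_{\xi_0}\int_{|\xi-\xi_0|<1}|G|_M^2\,d\xi .$$
Now test the equation with $\varphi G$, where $\varphi=e^{-\sigma|\xi-\xi_0|}$. The boundary term vanishes, so
$$c\int\varphi|G|_M^2\le C\int\varphi\,(\sigma|G|_\ell+|S|_\ell)\,|G|_M,$$
and therefore
$$\int\varphi|G|_M^2\le C\sigma\|G\|_\infty^2+C\sigma^{-1}\|S\|_\infty^2 .$$
For small $\sigma$ this gives $\|G\|_\infty\le C\|S\|_\infty$. The identity $\mathcal A_0G=S+\vartheta(K-\Pi)G$ then bounds $G$ in $\mathcal D_\ell$. Thus $\mathcal A=\mathcal A_1$ is invertible. The spaces do not depend on $U$, so $\mathcal A^{-1}$ is smooth in $U$.

If $S$ is regular, so is $G=\mathcal A^{-1}S$. This follows by induction on $n$ from
$$(1+\xi)^nG=\mathcal A^{-1}\big[(1+\xi)^nS+nv_3(1+\xi)^{n-1}G\big],$$
at the cost of one velocity weight per step. To justify the identity, first use the bounded weight $\min(1+\xi,r)^n$ and then let $r\to\infty$.

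*Removing the damping.* Define a regular function $Y(\xi)\in v_3Z$ by
$$\partial_\xi\langle Y,v_3z\rangle+\langle Y,\mathcal Lz\rangle=\langle S,z\rangle\qquad(z\in Z). \tag{22}$$
To solve (22), integrate from $\xi=\infty$, first for $z\in\mathcal N$ and then for $z=\Theta_i$. Condition (21) says that $Y(0)$ is orthogonal to the odd elements of $v_3Z$. So $Y(0)$ is even in $v_3$.

Let $W=\mathcal A^{-1}(S+Y)$ and $H=\Pi W-Y$. Test the equation for $W$ with $z\in Z$ and subtract (22). Since $\mathcal Lz\in v_3Z$,
$$\partial_\xi\langle H,v_3z\rangle+\langle H,\mathcal Lz+z\rangle=0\qquad(z\in Z).$$
This is a homogeneous linear ODE in $v_3Z$ with constant coefficients. As $H(0)$ is even, the formula $H(-\xi,v)=H(\xi,\check v)$ extends $H$ to a solution on $\mathbb R$. The extension is square-integrable and its Fourier transform is supported in a finite set, so $H=0$. Thus $\Pi W=Y$, and $W$ solves the undamped problem.

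Finally, if $W$ is a regular solution with $S=0$, then $\Pi W$ solves (22) with $S=0$. Hence $\Pi W=0$, so $\mathcal AW=0$ and $W=0$. ∎

**Lemma 6 (fluid equations).** Each of the following problems has a unique regular solution for regular sources, regular boundary data and regular compatible initial data.

(i) The Euler system linearized at $U$, with prescribed normal velocity on the wall.

(ii) The system
$$(\partial_t+\bar u^0\cdot\nabla_{\bar x}+\beta\zeta\partial_\zeta)a-\mu\partial_\zeta^2a+Ba=g,\qquad(\partial_\zeta a-\Lambda a)|_{\zeta=0}=h. \tag{23}$$
Here the scalar $\beta$ and the matrices $\mu,B,\Lambda$ depend on $(t,\bar x)$ and have sufficiently many bounded derivatives, and $\mu\ge c>0$ is diagonal.

*Proof.* Subtract a Taylor polynomial in $t$ of high degree, computed from the equation. By compatibility, the remaining boundary datum $h$ vanishes to high order at $t=0$. Remove it by subtracting $e^{-x_3}h$ from the normal velocity in (i), or $\zeta e^{-\zeta}h$ from $a$ in (ii). We may thus assume zero initial and boundary data, and a source vanishing to high order at $t=0$. The changes of variables below preserve regularity.

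(i) In terms of the pressure, velocity and entropy perturbations $(\pi,\mathbf u,\varsigma)$, the principal part of the system is
$$\tfrac{3}{5\rho T}D_t\pi+\operatorname{div}\mathbf u,\qquad\rho D_t\mathbf u+\nabla\pi,\qquad D_t\varsigma,$$
where $D_t=\partial_t+u\cdot\nabla$. Let $x=X(t,y)$ be the flow of $u$, which preserves the half-space. Put $J=\nabla_yX$ and $\mathbf u=J\tilde{\mathbf u}/\det J$. Piola's identity gives $\det J\,\operatorname{div}_x\mathbf u=\operatorname{div}_y\tilde{\mathbf u}$.

Multiply the first equation by $\det J$ and the second by $J^{\mathsf T}$. For $\mathbf U=(\pi,\tilde{\mathbf u},\varsigma)$ we obtain
$$A_0\partial_t\mathbf U+\mathsf E\mathbf U+B\mathbf U=g,\qquad\mathsf E\mathbf U=(\operatorname{div}\tilde{\mathbf u},\nabla\pi,0),\qquad\tilde{\mathbf u}_3|_{y_3=0}=0,$$
with $A_0(t,y)$ symmetric and uniformly positive. The operator $\mathsf E$ is skew-adjoint on $L^2$ and commutes with the tangential derivatives $\partial=(\partial_t,\partial_1,\partial_2)$.

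Replace $\mathsf E$ by the bounded nonnegative operator $\mathsf E(1+\mathsf E/n)^{-1}$ and solve the resulting ODE. Apply $\partial^\alpha$ and test with $\partial^\alpha\mathbf U$. The commutators contain only tangential derivatives of order $\le|\alpha|$. Gronwall's lemma gives bounds independent of $n$, and a weak limit solves the problem with tangential derivatives in $L^2$. The estimate for $\alpha=0$ gives uniqueness.

Two rows of the system express $\partial_3\pi$ and $\partial_3\tilde{\mathbf u}_3$ through $g$, $\mathbf U$ and $\partial\mathbf U$. The other three form a linear ODE in $t$ for $(\tilde{\mathbf u}_1,\tilde{\mathbf u}_2,\varsigma)$. Its source involves only $g$, $\pi$, $\tilde{\mathbf u}_3$ and tangential derivatives of the last two. Using these facts in turn gains one normal derivative at the cost of two tangential ones. Induction and Sobolev embedding finish the proof.

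(ii) Put $\bar x=\bar X(t,y)$ and $\zeta=\lambda(t,y)z$, where $\bar X$ is the flow of $\bar u^0$, $\partial_t\lambda=\beta\lambda$ and $\lambda(0)=1$. After renaming the coefficients, (23) becomes
$$\partial_ta-\mu\partial_z^2a+Ba=g,\qquad\partial_za=\Lambda a\ \text{ at }z=0,$$
in which $y$ is only a parameter.

Let $\omega=(1+z)^{2m}$. The weak form is $(\partial_ta,f)_\omega+\mathfrak b(a,f)=(g,f)_\omega$, where
$$\mathfrak b(a,f)=\int_0^\infty\big[\mu\partial_za\cdot\partial_z(\omega f)+\omega Ba\cdot f\big]dz+\mu\Lambda a(0)\cdot f(0).$$
Since $|a(0)|^2\le2\|a\|_{L^2}\|\partial_za\|_{L^2}$, the form $\mathfrak b$ and its $(t,y)$-derivatives are bounded on $H^1_\omega$, and
$$\mathfrak b(a,a)\ge c\|a\|_{H^1_\omega}^2-C\|a\|_{L^2_\omega}^2 .$$
Use Galerkin's method with a basis independent of $(t,y)$. Apply $\partial_{t,y}^\alpha$ and test with $\partial_{t,y}^\alpha a$. The commutators are controlled by the $H^1_\omega$ norms of lower derivatives. By induction on $|\alpha|$,
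$$\int_0^\tau\|\partial^\alpha_{t,y}a\|_{H^1_\omega}^2\,dt\le C\sum_{\alpha'\le\alpha}\int_0^\tau\|\partial^{\alpha'}_{t,y}g\|_{L^2_\omega}^2\,dt .$$
Integrate in $y$ and pass to the limit. Higher $z$-derivatives follow from $\partial_z^2a=\mu^{-1}(\partial_ta+Ba-g)$. The case $\alpha=0$ gives uniqueness. ∎

Compatible data always exist. Extend the coefficients, sources and boundary data of the transformed problems to $t\ge-1$, with sources and boundary data vanishing near $t=-1$. Solve from zero and take the value at $t=0$.

## 5. Proof of part (b)

Now $\kappa\equiv1$, so $\mathcal BM^0=0$. By Lemmas 4 and 5, solving (5) amounts to the following conditions, with $W_k$ given by Lemma 5:
$$F_k^\perp=\mathcal L^{-1}r_k,\qquad V_k^\perp=(\mathcal L^0)^{-1}r_k^b\qquad(k\le5), \tag{A$_k$}$$
$$\int\psi\,\mathcal TF_k\,dv=0\qquad(k\le3), \tag{B$_k$}$$
$$\partial_\zeta\int v_3\psi V_k\,dv+\int\psi\,DV_{k-1}\,dv=0\qquad(k\le4), \tag{C$_k$}$$
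$$\int v_3\psi\,(F_k+V_k)^0\,dv=\int_{v_3>0}v_3\psi\,\mathcal B\Phi_{k-1}\,dv-\iint\psi\,DW_{k-2}\,dv\,d\xi\qquad(k\le5). \tag{D$_k$}$$
In (B) and (C), $\psi$ ranges over all collision invariants. These conditions say that $Pr_{k+2}=0$ and $P^0r^b_{k+1}=0$, and (B$_0$) is the Euler system. In (D), which is (21), $\psi=1,\phi_1,\phi_2,\phi_3$.

For $\psi=\phi_i$, conditions (C$_k$) and (D$_k$) involve $F_k,V_k$ only through $F_k^\perp,V_k^\perp$, by (18). In view of (A$_k$), *they are conditions on the profiles of order less than $k$*. They hold for $k=1$, because $r_1=r_1^b=0$ and $\mathcal BM^0=0$.

Suppose the profiles of order less than $k$ have been built and satisfy these conditions. Write
$$V_k=M^0(a\cdot\phi+d_1v_3+d_2|\tilde v|^2)+V_k^\perp .$$
We proceed in five steps.

**1.** Define $F_k^\perp$ and $V_k^\perp$ by (A$_k$).

**2.** Integrate (C$_k$) from $\zeta=\infty$ for $\psi=1,v_3$. By (20), this determines $d_1$ and $d_2$. For $k=5$, take $d_1=d_2=0$.

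**3.** Condition (D$_k$) with $\psi=1$ now prescribes the normal velocity of $PF_k$ on the wall. The equations $\int\psi\,\mathcal TM\,dv=0$ are the Euler system, and $\mathcal N$ is the tangent space to the Maxwellians. So (B$_k$) is the linearized Euler system for $PF_k$, with source $-\int\psi\,\mathcal TF_k^\perp\,dv$. For $k\le3$, solve it by Lemma 6(i). For $k=4,5$ only the boundary value is required, and we take $PF_k=e^{-x_3}d(t,\bar x)(v_3-u_3)M$ with the appropriate $d$.

**4.** All of (D$_k$) now holds, so Lemma 5 gives $W_k$. Its data do not involve $a$, because $G:=M^0a\cdot\phi$ is even in $v_3$.

**5.** It remains to choose $a$ so that (C$_{k+1}$) and (D$_{k+1}$), where required, hold for $\psi=\phi_i$.

The terms of $r^b_{k+1}$ that contain $a$ are $-v_3\partial_\zeta G+Q(2I_1+2V_1,G)$, with $V_1$ in place of $2V_1$ if $k=1$. Steps 1–3 at order one show that $V_1$ and $F_1^0$ belong to $\mathcal N^0$ and are even in $v_3$. Also $I_1=F_1^0+\zeta(\partial_3M)^0$. So the collision term is $2Q(M^0p,G)$, where $p$ is a collision invariant with odd part $\beta\zeta v_3/T^0$, and $\beta=(\partial_3u_3)^0$.

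Differentiating $Q(Me^{sp},Me^{sp})=0$ twice in $s$ and polarizing gives the identity of [BGL],
$$2Q(Mp,Mp')=\mathcal L(Mpp')\qquad\text{for collision invariants }p,p'.$$
Therefore, by (18) and (19),
$$\int v_3\phi_iV_{k+1}\,dv=-\mu_i\partial_\zeta a_i+\int v_3\phi_i\,p\,G\,dv+\cdots=-\mu_i\partial_\zeta a_i+\beta\zeta a_i+\cdots,$$
where the dots are known regular terms. Again by (18),
$$\int\phi_i\,DG\,dv=(\partial_t+\bar u^0\cdot\nabla_{\bar x})a_i+\sum_ja_j\int\phi_i\,D(M^0\phi_j)\,dv .$$
Hence (C$_{k+1}$) is an equation of the form (23).

In (D$_{k+1}$), the function $F_{k+1}^\perp=\mathcal L^{-1}r_{k+1}$ is known. The right side depends on $a$ only through $\mathcal BG^0$, which is linear in $a|_{\zeta=0}$. Hence (D$_{k+1}$) is a boundary condition of the form in (23).

For $k\le3$, solve by Lemma 6(ii). Since $d_2$ is known, prescribing $a$ at $t=0$ is equivalent to prescribing the tangential velocity and temperature of $V_k$. For $k=4$ only the boundary condition is required, and we take $a=\zeta e^{-\zeta}h$. For $k=5$, take $a=0$.

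This closes the induction. Besides Lemmas 4–6, we have used only $Q$, derivatives, traces, velocity moments, integration in $\zeta$ or $\xi$, and multiplication by polynomials or by coefficients built from $U$. These operations preserve regularity, and the derivatives of $M$ are regular. For $k\le3$ every step was forced, which gives uniqueness. ∎

## 6. Proof of part (c)

Write $F=M+\delta G$, with $|G|_\ell\le C$. Then
$$\mathcal TG=-\delta^{-2}\mathcal LG+\delta^{-1}\big(Q(G,G)-\mathcal TM\big). \tag{24}$$
The right side has zero moments against the collision invariants, because $U$ solves the Euler system.

Take $\chi\in C_c^\infty((0,\tau)\times\mathbb R^2)$, and take $\eta\in C_c^\infty([0,\infty))$ equal to $1$ near $0$. Test (24) with
$$\chi(t,\bar x)\big[\eta(x_3/\delta)\,\phi_3+\delta\,\eta'(x_3/\delta)\,\Theta_3/M^0\big].$$
The velocity integrals converge by (3) and Lemma 4. The support in $(t,x)$ has measure $O(\delta)$, and on it $\mathcal LG=\mathcal L^0G+O(\delta)$.

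Put $\Xi=\delta^{-1}\iiint\chi\eta'\,v_3\phi_3G$. After integration by parts, the left side of (24) gives
$$-\iiint_{x_3=0}\chi\,v_3\phi_3G-\Xi+O(\delta).$$
Since $\mathcal L^0\Theta_3=v_3\phi_3M^0$, the right side gives $-\Xi+O(\delta)$. The wall integral is therefore $O(\delta)$.

On the other hand, (2) gives $G(v)-G(\check v)=\mathcal BM^0+O(\delta)$, and $\mathcal BM^0=\sqrt{2\pi}(\kappa-1)M^0$. Using $\int_{v_3>0}v_3|\tilde v|^2M^0=4T^0\mathcal J(M^0)$ and $\mathcal J(M^0)=\rho^0\sqrt{T^0/(2\pi)}$, we find
$$\int v_3\phi_3G^0\,dv=(1-\kappa)\sqrt{\rho^0T^0/10}+O(\delta).$$
Let $\delta\to0$. Since $\chi$ is arbitrary, $\kappa\equiv1$. ∎

In the hierarchy, this obstruction is (D$_1$) with $\psi=\phi_3$. Lemma 1.2 of [JLT] imposes the corresponding condition only for $k\ge2$.
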